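\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\reg}{reg}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Eis}{\mathbf{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
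\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}
\title{On the non-vanishing of $L$-values of CM elliptic curves over non-abelian extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E/\Q$ be an elliptic curve with complex multiplication by $K$ such that $L(E,1)\neq0$, and let $G$ be a non-trivial finite group whose order is not divisible by $4$. We prove that there are infinitely many Galois extensions $N/\Q$ with group $G$ such that $L(E/N,1)\neq0$. A mild condition is needed only if $K=\Q(\sqrt{-p})$ for an odd prime $p$ dividing $|G|$. For elliptic curves without complex multiplication we prove the corresponding result when $G$ is also semiabelian. We do not assume that the algebraic part of $L(E,1)$ is prime to $|G|$, and we allow arbitrary reduction at the primes dividing $|G|$. The proof uses only Stickelberger elements of abelian subextensions.
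\end{abstract}

\section{Introduction}
Let $E$ be an elliptic curve over $\Q$ and let $N/\Q$ be a finite Galois extension with group $G$. Then we have
\[
L(E/N,s)=\prod_{\rho}L(E,\rho,s)^{\dim\rho},
\]
where $\rho$ runs over the irreducible representations of $G$. According to the conjecture of Birch and Swinnerton-Dyer, $E(N)$ is finite if and only if this function does not vanish at $s=1$. Every solvable group occurs as a Galois group over $\Q$ by Shafarevich's theorem, and one is led to the following problem.

\begin{prob}\label{prob}
Assume that $L(E,1)\neq0$ and let $G\neq1$ be a finite solvable group. Are there infinitely many Galois extensions $N/\Q$ with group $G$ such that $L(E/N,1)\neq0$?
\end{prob}

Much is known when $G$ is abelian. For $|G|=2$ the answer is positive by classical results on quadratic twists; see S.~Friedberg and J.~Hoffstein \cite{FH}. For $G$ of odd prime order $p$, precise conjectures were made by C.~David, J.~Fearnley and H.~Kisilevsky \cite{DFK}. Fearnley, Kisilevsky and M.~Kuwata \cite{FKK} obtained a positive answer when the algebraic part of $L(E,1)$ is a $p$-adic unit. D.~Kriz and A.~Nordentoft \cite{KN} removed this restriction by means of horizontal $p$-adic $L$-functions, and recently M.~Fischer and Nordentoft \cite{FN} treated abelian groups which need not be cyclic. These results require some conditions on the Galois action on the torsion points of $E$.

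For non-abelian $G$, the results that we know concern Selmer groups rather than $L$-values. They belong to the theory of diophantine stability of B.~Mazur and K.~Rubin \cite{MR}. For example, S.~Pathak and A.~Ray \cite{PR} realized every $p$-group ($p\geq5$) by extensions over which the $p$-Selmer group of $E$ is zero, provided that it is zero over $\Q$ and that the mod $p$ representation is surjective. On the analytic side there is a basic obstacle. The arguments of \cite{FKK} and \cite{KN} compare a twisted $L$-value with the untwisted one inside a group of characters. If $G$ is a non-split extension with abelian kernel, then the characters which give $G$-extensions form a coset which need not contain the trivial character.

In this paper we overcome this obstacle for curves with complex multiplication. Our main theorem is the following.

\begin{thm}\label{thm:cm}
Let $E/\Q$ be an elliptic curve with complex multiplication by an order of $K$, and assume that $L(E,1)\neq0$. Let $G\neq1$ be a finite group whose order is not divisible by $4$. If $K=\Q(\sqrt{-p})$ for an odd prime $p$ dividing $|G|$, assume that $E$ has no point of order $p$ over $\Q(\mu_p)$. Then there are infinitely many totally real Galois extensions $N/\Q$ with group $G$ such that
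\[
L(E/N,1)\neq0 .
\]
For these fields, $L(E,\rho,s)$ has neither a zero nor a pole at $s=1$ for any representation $\rho$ of $\Gal(N/\Q)$. We can also require that finitely many given primes split completely in $N$.
\end{thm}

\begin{cor}\label{cor:bsd}
Under the hypotheses of Theorem \ref{thm:cm}, assume that $|G|$ is odd. Then there are infinitely many Galois extensions $N/\Q$ with group $G$ such that $E(N)$ and the Tate--Shafarevich group of $E/N$ are both finite.
\end{cor}

After a quadratic twist no hypothesis on the CM curve is needed.

\begin{cor}\label{cor:twist}
Let $E/\Q$ be any elliptic curve with complex multiplication and let $G\neq1$ be a finite group whose order is not divisible by $4$. Then there are a quadratic Dirichlet character $\eta$ and infinitely many Galois extensions $N/\Q$ with group $G$ such that $L(E,\rho\otimes\eta,1)\neq0$ for all representations $\rho$ of $\Gal(N/\Q)$.
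\end{cor}

A finite group $G$ is called {\it semiabelian} if $G=1$, or if $G=AH$ with an abelian normal subgroup $A$ and a proper semiabelian subgroup $H$. Examples are the nilpotent groups of class two and the solvable groups with abelian Sylow subgroups, but not every $p$-group is semiabelian \cite{De}. For these groups we do not need complex multiplication.

\begin{thm}\label{thm:all}
Let $E/\Q$ be an elliptic curve with $L(E,1)\neq0$ and let $G\neq1$ be a semiabelian group whose order is not divisible by $4$. Assume that for each odd prime $p$ dividing $|G|$ some element of $\Gal(\overline{\Q}/\Q)$ acts on $E[p]$ as $-1$. Then there are infinitely many totally real Galois extensions $N/\Q$ with group $G$ such that $L(E/N,1)\neq0$.
\end{thm}

We explain the proof when $G$ is a $p$-group. We embed $G$ in a unitriangular group $U$ and realize a relatively free $p$-group with a large number $n$ of generators as a Galois group. Its homomorphisms to $U$ are parametrized by $U^n$, and the associated $L$-values define a function on $U^n$. Along each abelian normal subgroup of $U$, this function is computed by the Stickelberger element of an abelian subextension. Since $U$ is generated by abelian normal subgroups, the function is a polynomial modulo a given power of $p$, of degree bounded independently of $n$. Such a polynomial cannot be non-zero at the trivial homomorphism and vanish at every homomorphism with image $G$.

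\begin{rem}\
\begin{enumerate}
\item Problem \ref{prob} is not settled here when $4$ divides $|G|$, nor when $E$ has no complex multiplication and $G$ is not semiabelian. Complex multiplication is needed for Proposition \ref{prop:cm}, which bounds the denominators of Stickelberger elements uniformly over base fields of bounded degree.
\item The use of primes $\ell$ with $p\nmid\#E(\F_\ell)$, and of products of Stickelberger elements to obtain simultaneous non-vanishing, comes from \cite{FKK} and \cite{KN}. Non-abelian $L$-values are expressed through Stickelberger elements of abelian subextensions in a similar way by J.~Nomura \cite{No}, in the setting of Brumer's conjecture.
\item Proposition \ref{prop:cm} is proved by the method of N.~Katz \cite{Ka}; see G.~Kings and J.~Sprang \cite{KS} for general integrality theorems. In \S\ref{sec:emb} we adapt the method of A.~Scholz and J.~Neukirch \cite{Ne} to a restricted set of ramified primes, as is done for $p$-groups in \cite{PR}. Passing to a free group with many generators is a device of Shafarevich \cite[\S9.6]{NSW}.
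\end{enumerate}
\end{rem}

\section*{Notations}
Number fields are subfields of $\C$. For a number field $F$ we write $G_F$ for its absolute Galois group, $\OO_F$ for its ring of integers and $d_F$ for its discriminant. For a prime $\ell$ we write $I_\ell\subset G_\ell\subset G_\Q$ for an inertia and a decomposition group. The conductor of $E$ is $N_E$. For a representation $\rho$ of $G_F$ with finite image, $L_m(E/F,\rho,s)$ is the twisted $L$-function without the Euler factors at the primes dividing $m$. It is multiplicative in direct sums and invariant under induction.

In \S\S2--4, $p$ is an odd prime and $R$ is the integral closure of $\Z_{(p)}$ in $\C$.

\section{Preliminaries}
\subsection{Group rings and differences}
We call a function on a finite abelian group an {\it exponential sum} if it is an $R$-linear combination of characters. A product of exponential sums is again an exponential sum.

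\begin{lem}\label{lem:diff}
Let $\Gamma$ be a finite group generated by abelian normal subgroups $B_1,\dots,B_r$ of exponent dividing $p^e$. Let $f:\Gamma\to R$ be a function such that $b\mapsto f(ub)$ is an exponential sum on $B_i$ for all $u\in\Gamma$ and all $i$. Assume that $f(1)\notin p^kR$ and put $D=rkp^e$. Then for any $\gamma_1,\dots,\gamma_D\in\Gamma$ there are $t\geq1$ and $j_1<\dots<j_t$ such that
\[
f(\gamma_{j_1}\cdots\gamma_{j_t})\neq0 .
\]
\end{lem}
\begin{proof}
We let $\Z[\Gamma]$ act on functions by $(\gamma f)(u)=f(u\gamma)$, and we write $I(\cdot)$ for augmentation ideals. For $b\in B_i$, the operator $b-1$ multiplies a character $\lambda$ of $B_i$ by $\lambda(b)-1$. A product of $p^e$ such numbers lies in $pR$. Hence
\[
I(B_i)^{kp^e}f\equiv0\pmod{p^kR}.
\]
Since $B_i$ is normal, $J_i=\Z[\Gamma]I(B_i)$ is a two-sided ideal and $J_i^{\,t}=\Z[\Gamma]I(B_i)^t$ for all $t$. We have $I(\Gamma)=J_1+\dots+J_r$. In a product of $D$ of the ideals $J_i$, one of them occurs at least $kp^e$ times, so the product is contained in some $J_i^{\,kp^e}$. Therefore $I(\Gamma)^Df\equiv0\pmod{p^kR}$.

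Now evaluate $(\gamma_1-1)\cdots(\gamma_D-1)f$ at $1$. If the conclusion were false, the result would be $\pm f(1)$, which is not in $p^kR$.
\end{proof}

\begin{lem}\label{lem:unitri}
Every finite $p$-group $P$ is a subgroup of a finite $p$-group $U$ which is generated by abelian normal subgroups.
\end{lem}
\begin{proof}
By Sylow's theorem, the regular representation over $\F_p$ embeds $P$ in the group $U$ of upper unitriangular matrices of size $|P|$. For $1\leq j<|P|$, the block matrices $\left(\begin{smallmatrix}1_j&*\\0&1\end{smallmatrix}\right)$ form an abelian normal subgroup of $U$. These subgroups contain all elementary matrices of $U$, so they generate $U$.
\end{proof}

\subsection{Eisenstein series of weight one}
Let $F$ be a totally real field of degree $d$ with different $\fd$. We write $\Nm$ and $\Tr$ for the norm and the trace from $F\otimes\C=\C^d$ to $\C$, and $\mathbf e(z)=\exp(2\pi i\Tr z)$. Let $m\geq3$ be an integer and let $W$ be the group of totally positive units of $F$ which are congruent to $1$ modulo $m$. For an $\OO_F$-stable lattice $\Lambda\subset F\otimes\C$ and $x\in m^{-1}\Lambda/\Lambda$, we put
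\[
\Eis(x,\Lambda)=\sum_{0\neq w\in(x+\Lambda)/W}\Nm(w)^{-1}|\Nm(w)|^{-s}\Big|_{s=0},
\]
where the value is defined by analytic continuation. We have $\Eis(zx,z\Lambda)=\Nm(z)^{-1}\Eis(x,\Lambda)$ for $z\in(F\otimes\C)^\times$. Up to such a factor $z$, every lattice has the form
\[
\Lambda_\tau=2\pi i(\fc^{-1}\tau+\fd^{-1}),
\]
where $\fc$ is a fractional ideal and $\tau$ lies in the product of $d$ upper half planes. For $x=2\pi i(x_1\tau+x_2)$, the Fourier expansion of Hecke and Kloosterman (\cite{Kl}; see also \cite[\S6]{DR} and \cite[Chapter III]{Ka}) reads
\begin{equation}\label{eq:fourier}
\Eis(x,\Lambda_\tau)=(-1)^d\sqrt{d_F}\,\Bigl(\frac{Z_1+Z_2}{2^d}+\sum_{(a,\nu)}\sgn\Nm(a)\,\mathbf e(\nu x_2)\,\mathbf e(a\nu\tau)\Bigr).
\end{equation}
Here $(a,\nu)$ runs over the pairs in $(x_1+\fc^{-1})\times\OO_F$ with $a\nu$ totally positive, modulo $(a,\nu)\sim(wa,w^{-1}\nu)$ for $w\in W$. The constants are
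\[
Z_1=\sum_{0\neq a\in(x_1+\fc^{-1})/W}\frac{\sgn\Nm(a)}{|\Nm(a)|^{s}}\Big|_{s=0},\qquad
Z_2=\delta\sum_{0\neq\nu\in\OO_F/W}\frac{\sgn\Nm(\nu)\,\mathbf e(\nu x_2)}{|\Nm(\nu)|^{s}}\Big|_{s=0},
\]
where $\delta=1$ if $x_1\in\fc^{-1}$ and $\delta=0$ otherwise.

We say that $\Lambda$ is {\it defined over $R$} if it is the period lattice of an abelian scheme of dimension $d$ over $R$ with an action of $\OO_F$, with respect to a basis of its Lie algebra as a free $\OO_F\otimes R$-module of rank one. A $\fc$-polarization of the complex fibre is then also defined over $R$, because homomorphisms of abelian schemes descend to $\overline\Q$ and extend over $R$.

We use the $q$-expansion principle (\cite[\S6]{Ra}, \cite[\S5]{DR}, \cite[\S1.2]{Ka}) in the following form. Consider a holomorphic Hilbert modular form of level one and parallel weight, as a function of $\fc$-polarized lattices. If its Fourier expansion on $\Lambda_\tau$ has coefficients in $R$, then its value at every $\fc$-polarized lattice defined over $R$ lies in $R$.

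\begin{lem}\label{lem:eis}
If $\Lambda$ is defined over $R$, then $pdm\,\Eis(x,\Lambda)\in R$ for all $x\in m^{-1}\Lambda/\Lambda$.
\end{lem}
\begin{proof}
We first treat the constant term in (\ref{eq:fourier}). We split the sum $Z_1$ according to the signature of $a$, and $Z_2$ according to the signature of $\nu$ and its class modulo $m$. This expresses $Z_1$ and $Z_2$ as $\Z[\mu_m]$-linear combinations of partial zeta values $\zeta(0,\mathfrak A)$, where $\mathfrak A$ is a narrow ray class of $F$ modulo a divisor $\fm$ of $m$. By the theorem of Cassou-Nogu\`es and Deligne--Ribet (\cite{CN}, \cite{DR}), the denominator of $\zeta(0,\mathfrak A)$ divides the number of roots of unity in the narrow ray class field modulo $\fm$. The ideal $(1+pm)$ has trivial Artin symbol in this field. Hence the $p$-part of that number divides $(1+pm)^d-1$, which has the same $p$-adic valuation as $pdm$. Thus $pdm\,\Eis(x,\Lambda_\tau)$ has all its Fourier coefficients in $R$, for every $x$.

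Now consider the polynomial
\[
\prod_{x\in m^{-1}\Lambda/\Lambda}\bigl(X-pdm\,\Eis(x,\Lambda)\bigr).
\]
Its coefficients depend only on $\Lambda$. They are holomorphic Hilbert modular forms of level one and parallel weight whose Fourier coefficients lie in $R$. So they take values in $R$ if $\Lambda$ is defined over $R$. Since $R$ is integrally closed in $\C$, the roots lie in $R$.
\end{proof}

\subsection{Stickelberger elements}
Assume first that $E$ has complex multiplication by an order of $K$. Then $K$ has class number one. We fix an elliptic curve $\mathcal E$ over the ring of all algebraic integers with complex multiplication by $\OO_K$, and a generator of its module of invariant differentials. The period lattice has the form $\Omega\OO_K$ with $\Omega\in\C^\times$.

\begin{prop}\label{prop:cm}
Let $F$ be a totally real field of degree $d$ in which $p$ is unramified, and let $m$ be a multiple of $N_E$. Let $L/F$ be a totally real abelian extension of conductor dividing $m$. Define $\theta_{L/F,m}\in\C[\Gal(L/F)]$ by
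\[
\chi(\theta_{L/F,m})=L_m(E/F,\chi,1)/\Omega^d
\]
for all characters $\chi$ of $\Gal(L/F)$. Then $pdm^{d+1}\theta_{L/F,m}\in R[\Gal(L/F)]$.
\end{prop}
\begin{proof}
Put $M=FK=F\otimes K\subset F\otimes\C$, so that $\Nm$ restricts to $N_{M/K}$. Let $\psi$ be the Hecke character of $K$ attached to $E$ and put $\Psi=\psi\circ N_{M/K}$. Then $\Psi((\alpha))=\Nm(\alpha)$ for $\alpha\equiv1\bmod m$, and $\Psi(\fb)\overline{\Psi(\fb)}$ is the absolute norm $N\fb$. By Deuring's theorem,
\begin{equation}\label{eq:deuring}
L_m(E/F,\chi,s)=\sum_{(\fb,m)=1}\overline{\Psi(\fb)}\,\chi(\sigma_\fb)\,N\fb^{-s}.
\end{equation}
Here $\fb$ runs over integral ideals of $M$, and $\sigma_\fb\in\Gal(L/F)$ is the Artin symbol of $N_{M/F}\fb$. It depends only on the ray class of $\fb$ modulo $m$.

Let $W_M$ be the group of units of $M$ congruent to $1$ modulo $m$. For $w\in W_M$, the quotient $w/\overline w$ is a root of unity congruent to $1$ modulo $m$, and so equals $1$. Hence $w^2\in W$, and $[W_M:W]$ is a power of $2$.

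Let $\fa$ be an integral ideal of $M$ prime to $pm$. The integral ideals in its ray class are the $\alpha\fa$ with $\alpha\in(1+m\fa^{-1})/W_M$. Therefore this class contributes to $\theta_{L/F,m}$ the element $\sigma_\fa$ multiplied by
\[
\frac{\Eis(1,m\fa^{-1})}{\Omega^d\,\Psi(\fa)\,[W_M:W]}
=\frac{\Eis(\Omega/m,\ \Omega\fa^{-1})}{m^d\,\Psi(\fa)\,[W_M:W]} .
\]
The numbers $\Psi(\fa)$ and $[W_M:W]$ are units of $R$. Since $\fa$ is prime to $p$ and $p$ is unramified in $F$, we have $\fa^{-1}\otimes\Z_{(p)}=\OO_F\otimes\OO_K\otimes\Z_{(p)}$. So the Lie algebra of the abelian scheme $\fa^{-1}\otimes_{\OO_K}\mathcal E$ over $R$ is $\OO_F\otimes\mathrm{Lie}(\mathcal E/R)$. With respect to the basis given by our differential, its period lattice is $\Omega\fa^{-1}$. Thus $\Omega\fa^{-1}$ is defined over $R$, and Lemma \ref{lem:eis} completes the proof.
\end{proof}

Now let $E/\Q$ be arbitrary, and let $F$ be a totally real solvable Galois extension of $\Q$. By the modularity theorem and cyclic base change \cite{La}, $E/F$ corresponds to a Hilbert cusp form of parallel weight two. We use the following analogue of the Mazur--Tate elements, due to F.~Bergunde and L.~Gehrmann. It is normalized by a period which depends on $E$ and $F$, but not on $L$ or $\fm$.

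\begin{prop}[{\cite[\S\S1--2]{BG}}]\label{prop:bg}
For each ideal $\fm$ of $F$ prime to $N_E$ and each totally real abelian extension $L/F$ of conductor dividing $\fm$, there is an element $\Theta_\fm(L/F)\in\Z[\Gal(L/F)]$ with the following properties.
\begin{itemize}
\item For fixed $\fm$, these elements are compatible with restriction to subextensions.
\item For a prime $\fq\nmid\fm N_E$ we have $\Theta_{\fm\fq}(L/F)=(a_\fq(E)-\sigma_\fq-\sigma_\fq^{-1})\Theta_\fm(L/F)$, where $\sigma_\fq$ is the Frobenius element.
\item If $\chi$ has conductor $\fm$, then $\chi(\Theta_\fm(L/F))$ is a non-zero multiple of $L(E/F,\chi,1)$.
\end{itemize}
\end{prop}

\section{Embedding problems with restricted ramification}\label{sec:emb}
Let $E/\Q$ be an elliptic curve and $F$ a number field. We refer to the following conditions as $Hyp(F,p)$:
\begin{itemize}
\item $F$ is totally real and Galois over $\Q$,
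\item $F/\Q$ is unramified at the primes dividing $pN_E$,
\item some element of $G_\Q$ acts on $E[p]$ as $-1$.
\end{itemize}
We assume $Hyp(F,p)$ throughout this section, and we put $H=\Gal(F/\Q)$ and
\[
\cQ=\{\ell\text{ prime}\mid \ell\nmid pN_E,\ p\nmid\#E(\F_\ell)\}.
\]

\begin{lem}\label{lem:primes}
Let $L$ be a finite $p$-extension of $F(\mu_p)$ which is Galois over $\Q$, and let $\sigma\in\Gal(L/F(\mu_p))$. Then $\sigma$ is a Frobenius element at infinitely many primes in $\cQ$.
\end{lem}
\begin{proof}
The field $F\cap\Q(E[p])$ is unramified at all primes, so it is $\Q$. Hence some $\tau\in G_F$ acts on $E[p]$ as $-1$. It fixes $\mu_p$ by the Weil pairing. Replacing $\tau$ by an odd power, we may assume that it fixes $L$. Let $\tilde\sigma\in G_\Q$ be a lift of $\sigma$. The lifts $\tilde\sigma$ and $\tilde\sigma\tau$ have determinant $1$ and opposite traces on $E[p]$. So one of them has trace $t\neq2$. If this lift is a Frobenius element at $\ell$ in $L(E[p])$, then $\#E(\F_\ell)\equiv2-t\not\equiv0\pmod p$. We conclude by Chebotarev's theorem.
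\end{proof}

Let $A$ be an irreducible $\F_p[H]$-module and put $A'=\Hom(A,\mu_p)$. Complex conjugation acts on $A$ as $1$ and on $A'$ as $-1$. Let $L$ be a field as in Lemma \ref{lem:primes} which is also a CM-field. Then complex conjugation is central in $\Gal(L/\Q)$, so $H^1(\Gal(L/\Q),A')=0$. Hence
\begin{equation}\label{eq:inj}
H^1(\Q,A')\longrightarrow\Hom(G_L,A')\quad\text{is injective.}
\end{equation}
In particular, taking $L=F(\mu_p)$, a class in $H^1(\Q,A')$ which is everywhere locally trivial is zero. By Poitou--Tate duality \cite[\S8.6]{NSW},
\begin{equation}\label{eq:hasse}
H^2(\Q,A)\longrightarrow\prod_\ell H^2(\Q_\ell,A)\quad\text{is injective.}
\end{equation}
The infinite place plays no role because $p$ is odd.

\begin{lem}\label{lem:neukirch}
Let $A$ and $L$ be as above. Let $\Sigma$ be a finite set of primes containing $p$ and the primes ramified in $F$, and let $y_v\in H^1(\Q_v,A)$ for $v\in\Sigma$. Then there is $\varepsilon\in H^1(\Q,A)$ with the following properties.
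\begin{itemize}
\item We have $\varepsilon_v=y_v$ for all $v\in\Sigma$.
\item If $\varepsilon$ is ramified at $\ell\notin\Sigma$, then $\ell\in\cQ$, $\ell$ splits completely in $L$, and $\varepsilon(G_\ell)=\varepsilon(I_\ell)$.
\end{itemize}
\end{lem}
\begin{proof}
We may assume that no class unramified outside $\Sigma$ has the local components $y_v$. We construct inductively distinct primes $\ell_1,\ell_2,\ldots\in\cQ\setminus\Sigma$ which split completely in $L$, Frobenius elements $\sigma_k\in G_{\ell_k}\subset G_L$, and classes $\varepsilon_k\in H^1(\Q,A)$. Writing $s_k=\varepsilon_k(\sigma_k)\in A$, we require that
\begin{description}
\item[(a)] $(\varepsilon_k)_v=y_v/2$ for $v\in\Sigma$, and $\ell_k$ is the only prime outside $\Sigma$ at which $\varepsilon_k$ is ramified;
\item[(b)] $\varepsilon_i(\sigma_k)=\varepsilon_k(\sigma_i)=-s_i$ for $i<k$.
\end{description}
This is enough. Indeed $A$ is finite, so $s_i=s_k$ for some $i<k$. Then $\varepsilon=\varepsilon_i+\varepsilon_k$ vanishes on $\sigma_i$ and $\sigma_k$, and it has the required properties.

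Suppose that the data have been constructed for $i<k$. Put $\Sigma_k=\Sigma\cup\{\ell_1,\dots,\ell_{k-1}\}$. For $v\in\Sigma$ let $z_v=y_v/2$, and for $v=\ell_i$ let $z_v$ be the unramified class with $z_v(\sigma_i)=-s_i$. Let $\cS\subset H^1(\Q,A')$ be the finite group of classes unramified outside $\Sigma_k$, and define
\[
\Phi:\cS\to\tfrac1p\Z/\Z\cong\F_p,\qquad \Phi(\xi)=\sum_{v\in\Sigma_k}\inv_v(z_v\cup\xi_v).
\]
The group $\cS$ is a vector space over the finite field $\F=\End_{G_\Q}(A')$. We can write $\Phi=\Tr_{\F/\F_p}\circ\,\Phi'$ with an $\F$-linear form $\Phi'$. Composing $\Phi'$ with an $\F$-linear embedding $\F\to A'$, we obtain $t\in\Hom_\F(\cS,A')$ with $\ker t\subset\ker\Phi$.

We claim that the $G_\Q$-equivariant homomorphism
\[
G_L\longrightarrow\Hom_\F(\cS,A')\times A^{k-1},\qquad
\sigma\longmapsto\bigl((\xi\mapsto\xi(\sigma)),\ \varepsilon_1(\sigma),\dots,\varepsilon_{k-1}(\sigma)\bigr)
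\]
is surjective. Complex conjugation acts on the two factors with opposite signs, so we may treat them separately. The first factor is a direct sum of copies of the irreducible module $A'$. Hence any proper submodule of it is killed by evaluation at some $\xi\neq0$, and this is impossible for the image by (\ref{eq:inj}). In the second factor, the image of $I_{\ell_i}$ is a non-zero subgroup of the $i$-th copy of $A$ by (a), and $A$ is irreducible. This proves the claim.

By Lemma \ref{lem:primes} there are a prime $\ell_k\in\cQ\setminus\Sigma_k$ which splits completely in $L$ and a Frobenius element $\sigma_k$ at $\ell_k$ whose image is $(t,-s_1,\dots,-s_{k-1})$. A class in $H^1(\Q,A')$ which is unramified outside $\Sigma_k\cup\{\ell_k\}$ and trivial at $\ell_k$ lies in $\ker t$, and so it is killed by $\Phi$. By local duality at $\ell_k$ and the Poitou--Tate sequence, there is a class $\varepsilon_k$, unramified outside $\Sigma_k\cup\{\ell_k\}$, with components $z_v$ at all $v\in\Sigma_k$. It is ramified at $\ell_k$, since otherwise $2\varepsilon_k$ would contradict our first assumption. Thus (a) and (b) hold.
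\end{proof}

\begin{prop}\label{prop:emb}
Let $\cF$ be a finite $p$-group with an action of $H$. Let $T$ be a finite set of primes containing $p$ and the primes ramified in $F$. Then there is a totally real Galois extension $\widetilde N/\Q$ containing $F$, with $\Gal(\widetilde N/\Q)=\cF\rtimes H$ and $\Gal(\widetilde N/F)=\cF$, which has the following properties.
\begin{itemize}
\item The primes of $F$ above $T$ split completely in $\widetilde N$.
\item Every prime $\ell\notin T$ which ramifies in $\widetilde N$ lies in $\cQ$ and splits completely in $F(\mu_p)$.
\end{itemize}
\end{prop}
\begin{proof}
Fix $e\geq1$ such that $p^e$ is a multiple of the exponent of $\cF$, and let $\pi:G_\Q\to H$ be the natural map. By induction on $|\cF|$ we construct a surjective lift $\varphi:G_\Q\to\cF\rtimes H$ of $\pi$ such that
\begin{description}
\item[(i)] for $v\in T$, $\varphi|_{G_v}$ is conjugate under $\cF$ to $\pi|_{G_v}:G_v\to H\subset\cF\rtimes H$;
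\item[(ii)] if $\varphi$ is ramified at $\ell\notin T$, then $\ell\in\cQ$, $\ell$ splits completely in $F(\mu_{p^e})$, and $\varphi(G_\ell)=\varphi(I_\ell)$.
\end{description}
The field cut out by any lift of $\pi$ is totally real because $p$ is odd. So this proves the proposition.

For $\cF=1$ we take $\varphi=\pi$. Otherwise let $A$ be a minimal non-trivial $H$-stable subgroup of the centre of $\cF$. It is an irreducible $\F_p[H]$-module. Let $\overline\varphi$ be a solution for $\cF/A$. For every prime $v$ we choose a lift $\varphi_v:G_v\to\cF\rtimes H$ of $\overline\varphi|_{G_v}$ as follows.
\begin{itemize}
\item If $v\in T$, we take a conjugate of $\pi|_{G_v}$.
\item If $v\notin T$ and $\overline\varphi$ is unramified at $v$, we take an unramified lift. For one such prime $v_0$ with $\overline\varphi(G_{v_0})=1$, we take this lift to be non-trivial.
\item If $v\notin T$ and $\overline\varphi$ is ramified at $v$, then $\overline\varphi(G_v)=\overline\varphi(I_v)$ is a cyclic subgroup of $\cF/A$. Since $v\equiv1\pmod{p^e}$, the maximal abelian quotient of $G_v$ of exponent $p^e$ is $(\Z/p^e\Z)^2$. It has a basis $\tau,\sigma$ such that $\tau$ generates the image of $I_v$ and $\overline\varphi(\sigma)=1$. We send $\tau$ to a preimage of $\overline\varphi(\tau)$ and $\sigma$ to $1$.
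\end{itemize}
The obstruction to lifting $\overline\varphi$ lies in $H^2(\Q,A)$ and is everywhere locally trivial. By (\ref{eq:hasse}) there is a lift $\varphi_0:G_\Q\to\cF\rtimes H$. Let $N_0$ be the totally real field cut out by $\varphi_0$ and put $L=N_0(\mu_{p^e})$. Let $\Sigma$ consist of $T$, $v_0$ and the primes ramified in $N_0$. For $v\in\Sigma$ let $y_v\in H^1(\Q_v,A)$ be the class of the cocycle $g\mapsto\varphi_v(g)\varphi_0(g)^{-1}$.

Take a cocycle $\varepsilon$ as in Lemma \ref{lem:neukirch} and put $\varphi=\varepsilon\varphi_0$. For $v\in\Sigma$, $\varphi|_{G_v}$ is conjugate to $\varphi_v$ under $A$. If $\varphi$ is ramified at $\ell\notin\Sigma$, then $\varepsilon$ is ramified at $\ell$, so $\ell$ splits completely in $L$ and $\varphi|_{G_\ell}=\varepsilon|_{G_\ell}$. Hence (i) and (ii) hold. Finally, the image of $\varphi$ meets $A$ in an $H$-submodule, which is non-zero by the choice of $\varphi_{v_0}$. So $\varphi$ is surjective.
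\end{proof}

\section{Statement and proof of the main theorem}
In this section we prove the following relative statement. The theorems in the introduction are deduced from it in \S\ref{sec:appl}.

\begin{thm}\label{thm:main}
Let $E/\Q$ be an elliptic curve. Assume $Hyp(F,p)$ and $L(E/F,1)\neq0$. Let $P$ be a finite $p$-group with an action of $H=\Gal(F/\Q)$ and let $T$ be a finite set of primes. Assume that one of the following holds:
\begin{description}
\item[(I)] $E$ has complex multiplication;
\item[(II)] $H$ is solvable and $P$ is abelian.
\end{description}
Then there is a totally real Galois extension $N/\Q$ containing $F$, with group $P\rtimes H$, such that $L(E/N,1)\neq0$ and the primes of $F$ above $T$ split completely in $N$.
\end{thm}
\begin{proof}
We may assume that $P\neq1$, and that $T$ contains the primes dividing $pN_E$ and those ramified in $F$. Put $d=[F:\Q]$. In case (I) let $U\supset P$ be as in Lemma \ref{lem:unitri}. In case (II) let $U=P$. In both cases $U$ is generated by abelian normal subgroups $A_1,\dots,A_r$, say of exponent dividing $p^e$.

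Let $n$ be a positive integer, to be chosen later, and put $X=\{1,\dots,n\}\times H$. Let $\cF$ be the quotient of the free group on symbols $x_{i,h}$, $(i,h)\in X$, by the intersection of the kernels of all its homomorphisms to $U$. This is a finite $p$-group, and $H$ acts on it by $h'(x_{i,h})=x_{i,h'h}$. Each element $u=(u_{i,h})$ of
\[
\Gamma=U^X
\]
defines a homomorphism $\varphi_u:\cF\to U$ with $\varphi_u(x_{i,h})=u_{i,h}$. The group $\Gamma$ is generated by the abelian normal subgroups $B_j=A_j^X$ for $1\leq j\leq r$.

Let $\widetilde N$ be the field given by Proposition \ref{prop:emb}, and let $S$ be the set of primes outside $T$ which ramify in $\widetilde N$. Then $\widetilde N/F$ is tamely ramified, and it is unramified outside $S$.

\medskip\noindent
{\it Claim.} There is an integer $k$, independent of $n$, and for each $n$ a function $f:\Gamma\to R$, such that
\begin{description}
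\item[(1)] $f(1)\notin p^kR$;
\item[(2)] $b\mapsto f(ub)$ is an exponential sum on $B_j$ for all $u\in\Gamma$ and all $j$;
\item[(3)] if $f(u)\neq0$, then $L(E/N_u,1)\neq0$, where $N_u\subset\widetilde N$ is the fixed field of $\ker\varphi_u$.
\end{description}

We first deduce the theorem from the claim. Put $D=rkp^e$ and take $n=D|P|$. Consider the homomorphism
\[
\iota:P^n\to\Gamma,\qquad (y_i)_i\mapsto(h(y_i))_{i,h}.
\]
For $y\in P^n$ the map $\varphi_{\iota(y)}:\cF\to P$ is $H$-equivariant. We divide $\{1,\dots,n\}$ into $D$ blocks of size $|P|$. Let $y^{(j)}\in P^n$ list all elements of $P$ in the $j$-th block and have all other entries equal to $1$. We apply Lemma \ref{lem:diff} to $\gamma_j=\iota(y^{(j)})$. It gives a non-empty product $y$ of distinct $y^{(j)}$ such that $f(\iota(y))\neq0$. Every element of $P$ occurs as an entry of $y$. So $\varphi_{\iota(y)}$ extends to a surjection $\cF\rtimes H\to P\rtimes H$. By (3), the field $N=N_{\iota(y)}$ has the required properties.

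It remains to prove the claim. We use the following observation. Let $A=A_j$, $u\in\Gamma$ and $v\in\cF$. Since $A$ is abelian and normal in $U$, writing $v$ as a word in the generators shows that
\begin{equation}\label{eq:linear}
B_j\to A,\quad b\mapsto\varphi_u(v)^{-1}\varphi_{ub}(v)\qquad\text{is a homomorphism.}
\end{equation}

\medskip\noindent
{\it Case} (I). Put $m=N_E\prod_{\ell\in S}\ell$. Let $C$ be a positive integer divisible by $pd'N_E^{d'+1}$ for all $d'\leq d|U|$, chosen independently of $n$. Let $\reg_U$ be the regular representation of $U$, and define
\[
f(u)=C^{|U|}\,\frac{L_m(E/F,\reg_U\circ\,\varphi_u,1)}{\Omega^{d|U|}}
=C^{|U|}\,\frac{L_m(E/N_u,1)^{[U:\varphi_u(\cF)]}}{\Omega^{d|U|}} .
\]
The $L$-functions here are entire by (\ref{eq:deuring}), and (3) is clear. The primes in $S$ split completely in $F$, so
\[
f(1)=\Bigl(C\,\frac{L_{N_E}(E/F,1)}{\Omega^d}\prod_{\ell\in S}\Bigl(\frac{\#E(\F_\ell)}{\ell}\Bigr)^{d}\Bigr)^{|U|}.
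\]
The product over $S$ is a unit of $R$ because $S\subset\cQ$. The remaining factor is non-zero and independent of $n$. This gives (1).

To prove (2), fix $u$ and $A=A_j$, and put
\[
V=\varphi_u^{-1}(A),\qquad t=[U:A\varphi_u(\cF)].
\]
These do not change when $u$ is replaced by $ub$ with $b\in B_j$. Let $F'$ be the fixed field of $V$ and let $L'$ be the maximal abelian extension of $F'$ in $\widetilde N$. We have $\reg_U=\bigoplus_\lambda\Ind_A^U\lambda$, where $\lambda$ runs over the characters of $A$. Mackey's formula gives
\[
\reg_U\circ\,\varphi_{ub}\cong\Bigl(\bigoplus_\lambda\Ind_V^{\cF}(\lambda\circ\varphi_{ub}|_V)\Bigr)^{\oplus t}.
\]
Since $t\,|A|\,[F':F]=|U|$, we obtain
\begin{equation}\label{eq:factor}
f(ub)=C^{|U|-t|A|}\prod_\lambda\bigl((\lambda\circ\varphi_{ub})(C\theta_{L'/F',m})\bigr)^{t}.
\end{equation}
The field $F'$ is totally real of degree at most $d|U|$, and it is unramified at $p$. The conductor of $L'/F'$ divides $m$, and $m/N_E$ is a unit of $R$. Hence Proposition \ref{prop:cm} allows us to write
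\[
C\theta_{L'/F',m}=\sum_{v\in V/[V,V]}c_v\,v,\qquad c_v\in R .
\]
The coefficients $c_v$ do not depend on $b$. By (\ref{eq:linear}), each function $b\mapsto\lambda(\varphi_{ub}(v))$ is a root of unity times a character of $B_j$. So every factor in (\ref{eq:factor}) is an exponential sum. This proves (2), and it also shows that $f$ takes values in $R$.

\medskip\noindent
{\it Case} (II). Now $\cF$ is abelian. Let $\fm$ be the product of the primes of $F$ above $S$, and define
\[
f(u)=\prod_\lambda(\lambda\circ\varphi_u)\bigl(\Theta_\fm(\widetilde N/F)\bigr),
\]
where $\lambda$ runs over the characters of $U=P$. Then (2) follows from (\ref{eq:linear}). By Proposition \ref{prop:bg}, the factor belonging to $\lambda$ is a multiple of $L(E/F,\lambda\circ\varphi_u,1)$. Every character of $\Gal(N_u/F)$ has the form $\lambda\circ\varphi_u$, so (3) holds. Finally,
\[
f(1)=\Bigl(\Theta_{(1)}(F/F)\prod_{\ell\in S}(a_\ell(E)-2)^d\Bigr)^{|P|}.
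\]
The integer $\Theta_{(1)}(F/F)$ is non-zero and independent of $n$. For $\ell\in S$ we have $\ell\equiv1\pmod p$, and hence $a_\ell(E)-2\equiv-\#E(\F_\ell)\not\equiv0\pmod p$. This gives (1) and completes the proof.
\end{proof}

\section{Extensions whose degree is not divisible by $4$}\label{sec:appl}
\subsection{Two reductions}
\begin{lem}\label{lem:chain}
Let $G$ be a finite group whose order is not divisible by $4$. Then there are subgroups $G_0\subset G_1\subset\dots\subset G_c=G$ with $|G_0|\leq2$ and $G_i=P_iG_{i-1}$, where $P_i$ is a normal subgroup of $G_i$ of odd prime power order. If $G$ is semiabelian, we can take all $P_i$ abelian.
\end{lem}
\begin{proof}
We use induction on $|G|$ and assume $G\neq1$. The group $G$ has a normal subgroup of odd order and index at most $2$, so it is solvable by the Feit--Thompson theorem. Its Fitting subgroup is therefore not contained in its Frattini subgroup. Hence $G=PH$ with a normal subgroup $P$ of prime power order and a proper subgroup $H$. If $G$ is semiabelian, we can take $P$ abelian and $H$ semiabelian: in the definition, adjoin the Sylow subgroups of $A$ to $H$ one at a time.

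If $|P|$ is odd, we append $G$ to a chain for $H$. Otherwise $|P|=2$ and $G=P\times H$ with $|H|$ odd. In this case we multiply each term of a chain for $H$ by $P$.
\end{proof}

\begin{lem}\label{lem:descent}
Let $N/\Q$ be a totally real solvable Galois extension such that $L(E/N,1)\neq0$.
\begin{description}
\item[(1)] We have $L(E/N',1)\neq0$ for every subfield $N'$ of $N$ which is Galois over $\Q$.
\item[(2)] If $E$ has complex multiplication, then $\mathrm{ord}_{s=1}L(E,\rho,s)=0$ for every representation $\rho$ of $\Gal(N/\Q)$.
\end{description}
\end{lem}
\begin{proof}
If $N/N'$ is abelian, then $L(E/N,s)=\prod_\chi L(E/N',\chi,s)$. The factors are entire if $N'/\Q$ is Galois, by base change. If $E$ has complex multiplication they are entire for every $N'$, being Hecke $L$-functions. In these cases no factor vanishes at $s=1$. Now (1) follows by using the derived series of $\Gal(N/N')$. For (2), we apply this to the fixed fields of the cyclic subgroups of $\Gal(N/\Q)$ and use Artin's induction theorem.
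\end{proof}

\subsection{Proof of Theorems \ref{thm:cm} and \ref{thm:all}}
Let $p$ be an odd prime dividing $|G|$. We first check, under the hypotheses of Theorem \ref{thm:cm}, that some element of $G_\Q$ acts on $E[p]$ as $-1$. If $K\not\subset\Q(\mu_p)$, take $\tau\in G_{\Q(\mu_p)}$ which is non-trivial on $K$. It has trace $0$ and determinant $1$ on $E[p]$, so $\tau^2$ acts as $-1$. If $K\subset\Q(\mu_p)$, then $K=\Q(\sqrt{-p})$. As $p$ ramifies in $K$, the two eigenvalues of any $\tau\in G_{\Q(\mu_p)}$ on $E[p]$ are equal, and hence both are $1$ or both are $-1$. If they were always $1$, then $G_{\Q(\mu_p)}$ would act through a $p$-group and would fix a point of order $p$. So they are $-1$ for some $\tau$, and $\tau^p$ acts as $-1$.

We now prove both theorems together. Let $T$ be any finite set of primes containing those which divide $|G|N_E$, and take a chain as in Lemma \ref{lem:chain}. We construct totally real Galois extensions $F_i/\Q$ with group $G_i$ such that $L(E/F_i,1)\neq0$ and all primes in $T$ split completely in $F_i$.

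If $G_0=1$, we take $F_0=\Q$. Suppose that $|G_0|=2$. Since $L(E,1)\neq0$, the root number of $E$ is $1$. By \cite[Theorem B]{FH}, there are then infinitely many quadratic characters $\eta$ which are locally trivial at $T\cup\{\infty\}$ and satisfy $L(E,\eta,1)\neq0$. We take for $F_0$ the real quadratic field of one of them.

Suppose that $F_{i-1}$ has been constructed, and let $P_i$ be a $p$-group. Then $Hyp(F_{i-1},p)$ holds. Theorem \ref{thm:main} gives a field with group $P_i\rtimes G_{i-1}$, where $G_{i-1}$ acts by conjugation. The group $G_i$ is a quotient of $P_i\rtimes G_{i-1}$, and we let $F_i$ be the corresponding subfield. We have $L(E/F_i,1)\neq0$ by Lemma \ref{lem:descent} (1).

Thus $N=F_c$ has the required properties. Given finitely many such fields, we add to $T$, for each of them, a prime which does not split completely in it. The construction then gives a new field, so there are infinitely many. The assertion about $L(E,\rho,s)$ is Lemma \ref{lem:descent} (2). \qed

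\subsection{Proof of the corollaries}
\begin{proof}[Proof of Corollary \ref{cor:bsd}]
The fields $N$ of Theorem \ref{thm:cm} are totally real of odd degree, and $E/N$ is modular. For a modular elliptic curve over such a field, the non-vanishing of the central $L$-value implies that the Mordell--Weil group and the Tate--Shafarevich group are finite \cite[Theorem A]{Zh}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:twist}]
By \cite{FH} there are infinitely many quadratic characters $\eta$ with $L(E,\eta,1)\neq0$. We choose one which is ramified at a prime $\ell\nmid|G|N_E$, and we let $E^\eta$ be the corresponding twist. For each odd prime $p$ dividing $|G|$, the group $I_\ell$ fixes $\mu_p$ and acts on $E^\eta[p]$ through $\eta$. So $E^\eta$ has no point of order $p$ over $\Q(\mu_p)$, and Theorem \ref{thm:cm} applies to $E^\eta$.
\end{proof}

\subsection{An example}
Let $E$ be the curve $y^2=x^3-x$. It has complex multiplication by $\Z[i]$ and $L(E,1)\neq0$, so Theorem \ref{thm:cm} applies to every group $G\neq1$ whose order is not divisible by $4$. In particular, every non-trivial group of odd order is the Galois group of infinitely many extensions $N/\Q$ such that $L(E/N,1)\neq0$ and both $E(N)$ and the Tate--Shafarevich group of $E/N$ are finite.

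\begin{thebibliography}{99}
\bibitem{BG} F.~Bergunde and L.~Gehrmann, On the order of vanishing of Stickelberger elements of Hilbert modular forms, Proc. London Math. Soc. 114 (2017); arXiv:1506.04638.
\bibitem{CN} P.~Cassou-Nogu\`es, Valeurs aux entiers n\'egatifs des fonctions z\^eta et fonctions z\^eta $p$-adiques, Invent. Math. 51 (1979).
\bibitem{DFK} C.~David, J.~Fearnley and H.~Kisilevsky, Vanishing of $L$-functions of elliptic curves over number fields, in: Ranks of elliptic curves and random matrix theory, London Math. Soc. Lecture Note Ser. 341, 2007.
\bibitem{DR} P.~Deligne and K.~Ribet, Values of abelian $L$-functions at negative integers over totally real fields, Invent. Math. 59 (1980).
\bibitem{De} R.~Dentzer, On geometric embedding problems and semiabelian groups, Manuscripta Math. 86 (1995).
\bibitem{FKK} J.~Fearnley, H.~Kisilevsky and M.~Kuwata, Vanishing and non-vanishing Dirichlet twists of $L$-functions of elliptic curves, J. London Math. Soc. 86 (2012).
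\bibitem{FN} M.~Fischer and A.~C.~Nordentoft, Diophantine rank stability and non-vanishing of $L$-functions, arXiv:2606.31646.
\bibitem{FH} S.~Friedberg and J.~Hoffstein, Nonvanishing theorems for automorphic $L$-functions on $GL(2)$, Ann. of Math. 142 (1995).
\bibitem{Ka} N.~Katz, $p$-adic $L$-functions for CM fields, Invent. Math. 49 (1978).
\bibitem{KS} G.~Kings and J.~Sprang, Eisenstein--Kronecker classes, integrality of critical values of Hecke $L$-functions and $p$-adic interpolation, Ann. of Math. 202 (2025).
\bibitem{Kl} H.~D.~Kloosterman, Theorie der Eisensteinschen Reihen von mehreren Ver\"anderlichen, Abh. Math. Sem. Univ. Hamburg 6 (1928).
\bibitem{KN} D.~Kriz and A.~C.~Nordentoft, Horizontal $p$-adic $L$-functions, arXiv:2310.20678.
\bibitem{La} R.~P.~Langlands, Base change for $GL(2)$, Ann. of Math. Studies 96, Princeton University Press, 1980.
\bibitem{MR} B.~Mazur and K.~Rubin, Diophantine stability (with an appendix by M.~Larsen), Amer. J. Math. 140 (2018).
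\bibitem{Ne} J.~Neukirch, On solvable number fields, Invent. Math. 53 (1979).
\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, Cohomology of number fields, 2nd ed., Springer, 2008.
\bibitem{No} J.~Nomura, On non-abelian Brumer and Brumer--Stark conjectures for monomial CM-extensions, Int. J. Number Theory 10 (2014).
\bibitem{PR} S.~Pathak and A.~Ray, Selmer stability for elliptic curves in Galois $\ell$-extensions, arXiv:2504.15945.
\bibitem{Ra} M.~Rapoport, Compactifications de l'espace de modules de Hilbert--Blumenthal, Compositio Math. 36 (1978).
\bibitem{Zh} S.~Zhang, Heights of Heegner points on Shimura curves, Ann. of Math. 153 (2001).
\end{thebibliography}
\end{document}
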